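\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\JS}{\mathbf{J}_1}
\newcommand{\MS}{\mathbf{M}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
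\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\cDd}{\overline{\mathcal{D}}}
\newcommand{\pDd}{\partial\mathcal{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\vip}{\vskip5pt}

\title{\bf Reflected stable processes in convex domains:\\ a short proof of the fractional diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ethencourt and Fournier proved that, in a bounded strongly convex domain, the kinetic scattering
process with heavy-tailed velocities and diffusive boundary condition converges to a reflected
isotropic stable process, which they built by gluing excursions. We give a short proof of this theorem,
under the same assumptions and with the same conclusion, including the existence, uniqueness in law and
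Feller property of the limit. Seen from two nearby boundary points, the domain gives two convex sets,
each contained in a slight dilate of the other. The scaling property of the excursion measure then yields
the Lipschitz estimate on which the construction rests, without any bound on Green functions.
This estimate provides Lipschitz solutions to the resolvent equation on the boundary. A maximum principle
then gives the Feller property and the convergence at the same time.\\[5pt]
\textit{Keywords:} Fractional diffusion limit, Reflected stable processes, Excursion theory,
Convergence of resolvents, Convex domains.\\[5pt]
\textit{MSC2020 AMS classification:} 60J25, 60J50, 60G52, 60F17.
\end{abstract}

\tableofcontents

\section{Introduction}

A particle moves along straight lines in a convex domain $\Dd\subset\R^d$. At a high rate, its velocity
is resampled from a law $\rF$ with tail index $\alpha\in(0,2)$. At the boundary, it is sent back inside
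with a velocity drawn from a second law $\rG$. B\'ethencourt and Fournier~\cite{BF} identified the
scaling limit of its position. The limit moves like an isotropic $\alpha$-stable process, except that
jumps are cut where they meet $\pDd$. It leaves $\pDd$ continuously if $\rG$ has a moment of order
$\alpha/2$, and by jumps if $\rG$ has tail index $\beta<\alpha/2$. Our aim is to prove this result
in a simpler way.

\subsection{Earlier work}

In the whole space, such limits are well understood, see e.g.\ Mellet, Mischler and Mouhot~\cite{MMM}.
Cesbron, Mellet and Puel~\cite{CMP1,CMP2} studied diffusive boundary conditions in a half-space and in an
interval, for $\beta=\alpha-1$. Barles, Chasseigne, Georgelin and Jakobsen~\cite{BCGJ} considered
nonlocal equations with cut jumps in a half-space.

\vip
For curved domains, the only proof we know is that of~\cite{BF}, which has three long parts.
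The first is a Lipschitz estimate for the endpoint of an excursion as a function of its starting point
(Section~4 and Appendix~A there). It combines sharp Green function bounds, the joint law of the undershoot
and the overshoot, and pointwise geometric inequalities. The second builds the process and establishes its
Markov and Feller properties on the paths (Sections~5 and~6). The third proves the convergence, through a
study of conditioned random walks, tightness, and successive passages to the limit for the boundary process
and for the whole process (Sections~8 to~10).

\subsection{Main ideas of the proof}

\noindent (i) \emph{Dilations.} Put a boundary point at the origin, with inward normal $\be_1$. If this
point moves by $\rho$, the domain remains between its two dilates of ratios $(1+C\rho)^{\pm1}$.
By scaling, the time that excursions spend between leaving the smaller dilate and leaving the larger one
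has integral $O(\rho)$. The distance travelled is controlled by this time and by the length of
one piece of one jump, and the latter is computed by another dilation.

\vip
\noindent (ii) \emph{One equation on the boundary.} On $\pDd$, the resolvent of the limit must solve a
linear integral equation. By (i), a contraction argument produces a Lipschitz solution. The discrete
resolvents converge uniformly to it, by the maximum principle. The theorem of Trotter and Kurtz then delivers
a Feller process and the convergence to it, so that no tightness has to be checked.
The same solution provides a martingale which identifies the law of any process obtained by gluing.

\vip
\noindent (iii) \emph{One excursion.} The excursion straddling an independent exponential time starts at the
time of the minimum, which is a continuous functional of the path. Its law is the excursion measure with
the weight $1-\ee^{-\ell}$. This gives the convergence of the discrete excursion measures, and
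normalizes them without any exact asymptotics.

\subsection{Comments on the sources}

We use no statement of~\cite{BF}, but we owe several ideas to that paper: the definition of the limit,
the central role of a Lipschitz estimate, the reduction to a Markov chain, the modified walk of
Section~\ref{sexc}, and the way the inequality $2rz_1\le|z|^2$ rules out early exits.
Finding a conditioned walk inside a free one goes back to Bolthausen~\cite{Bol} and Doney~\cite{Don},
and splitting at the minimum to Millar~\cite{Mil} and Greenwood and Pitman~\cite{GP}.
Lemma~\ref{walk}-(a) is a form of Pruitt's inequality~\cite{Pru}. Reducing a resolvent to a boundary equation
is the method of Sato and Ueno~\cite{SU} and Motoo~\cite{Mot}. For stable processes and walks on the line
that are perturbed at one point, convergence of resolvents was used by Iksanov and Pilipenko~\cite{IP} and by Dong,
Iksanov and Pilipenko~\cite{DIP}, see also the survey~\cite{Pil}. We have not seen argument (i) elsewhere.
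We do not revisit the description of the generator in~\cite[Section~7]{BF}, which plays no role in the
limit theorem.

\subsection{Plan of the paper}

The results are stated in Section~\ref{smain}, and Section~\ref{sprel} collects the tools.
Sections~\ref{sexc} and~\ref{slip} implement (iii) and (i). Section~\ref{sbound} deals with the process issued
from the boundary. Theorem~\ref{th1} is proved in Section~\ref{sres} and Theorem~\ref{th2} in
Section~\ref{skin}.

\section{Main results}\label{smain}

\subsection{Notation}

Let $d\ge2$ and $\alpha\in(0,2)$. We write $\be_1$ for the first basis vector, $z_1=z\cdot\be_1$,
$\HH=\{z\in\R^d:z_1>0\}$, and $B_r$ for the open ball with center $r\be_1$ and radius $r$.
The supremum norm and the Lipschitz constant of a function $f$ are $\|f\|$ and $[f]$, and $\|A\|$ is
the operator norm of a matrix $A$. For a measure $\nn$, the integrals of $\phi$ and $\phi\indiq_\Gamma$ are written
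$\nn(\phi)$ and $\nn(\phi;\Gamma)$. Positive constants $c,C$ may change from line to line.

\vip
\noindent{\bf Exits.} Let $K$ be open and convex. For $y\in\overline K$ and $z\in\R^d$, let
$\Lambda_K(y,z)$ be the point of $[y,z]\cap\overline K$ closest to $z$. For a c\`adl\`ag path $w$ with
$w(0-)\in\overline K$, we set
$$
\ell_K(w)=\inf\{t>0:w(t)\notin K\},\qquad g_K(w)=\Lambda_K\big(w(\ell_K(w)-),w(\ell_K(w))\big)\in\partial K.
$$
We abbreviate $\ell=\ell_\HH$, $M_\eta(w)=\sup_{t\le\ell(w)\wedge\eta}|w(t)|$ and $M=M_\infty$.

\vip
\noindent{\bf Excursion measures.} Let $\cE$ be the set of c\`adl\`ag paths $e$ with $\ell(e)\in(0,\infty)$
that are constant on $[\ell(e),\infty)$. By convention $e(0-)=0$, so that the path $x+Ae$ has value $x$ at $0-$.
Let $Z$ be the isotropic $\alpha$-stable process with L\'evy measure $|z|^{-d-\alpha}\dr z$ and $Z_0=0$, and
let $Z^1=Z\cdot\be_1$. Let $\mathfrak l$ be the local time at $0$ of $Z^1_t-\inf_{[0,t]}Z^1$,
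normalized by $\E[\int_0^\infty\ee^{-t}\dr\mathfrak l_t]=1$, and let $\varsigma$ be its right-continuous inverse.
The paths $(Z_{(\varsigma_{u-}+t)\wedge\varsigma_u}-Z_{\varsigma_{u-}})_{t\ge0}$, indexed by the jump times $u$ of
$\varsigma$, form a Poisson point process on $\cE$. Its characteristic measure is called $\nn_*$.
For $\beta\in(0,\alpha/2)$, we set
$$
\nn_\beta=\int_\HH\PP\big((z+Z_{t\wedge\ell(z+Z)})_{t\ge0}\in\cdot\,\big)\,|z|^{-d-\beta}\dr z.
$$
We fix $\beta\in\{*\}\cup(0,\alpha/2)$ and write $\nn=\nn_\beta$. This measure is invariant under the linear
isometries fixing $\be_1$.

\subsection{The reflected stable processes}

\begin{assumption}\label{asD}
The domain $\Dd\subset\R^d$ is open, bounded and convex, and $\pDd$ is a $C^3$ hypersurface with positive
definite second fundamental form.
\end{assumption}

For $x\in\pDd$, we denote by $\bn_x$ the inward unit normal and we set $\cI_x=\{A\in O(d):A\be_1=\bn_x\}$.
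The next definition gathers Definitions~4 and~8 of~\cite{BF}.

\begin{definition}\label{defR}
(a) Let $x\in\pDd$. Suppose given a filtration $(\cG_u)_{u\ge0}$, a $(\cG_u)$-Poisson measure
$\Pi=\sum\delta_{(u,e_u)}$ on $\R_+\times\cE$ with intensity $\dr u\,\nn(\dr e)$, a c\`adl\`ag adapted
$\pDd$-valued process $b$ and a predictable process $a$, with $a_u\in\cI_{b_{u-}}$ and
\begin{equation}\label{sde}
b_u=x+\int_0^u\!\!\int_\cE\big[g_\Dd(b_{v-}+a_ve)-b_{v-}\big]\Pi(\dr v,\dr e)\qquad\text{for all }u\ge0.
\end{equation}
Set $\tau_u=\int_0^u\int_\cE\ell_\Dd(b_{v-}+a_ve)\Pi(\dr v,\dr e)$, $L_t=\inf\{u:\tau_u>t\}$, and
$$
R_t=b_{L_t-}+a_{L_t}e_{L_t}(t-\tau_{L_t-})\quad\text{if }\tau_{L_t}>t,\qquad R_t=b_{L_t}\quad\text{otherwise.}
$$
We call $R$ an $(\alpha,\beta)$-stable process reflected in $\cDd$ issued from $x$.

\vip
(b) For $x\in\Dd$, the process issued from $x$ equals $x+Z$ before time $\ell_\Dd(x+Z)$. From then on,
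conditionally on $Z$, it evolves as the process of (a) issued from $g_\Dd(x+Z)$.
\end{definition}

The following statement contains Theorems~7 and~9 of~\cite{BF}.

\begin{theorem}\label{th1}
Let Assumption~\ref{asD} hold. For each $x\in\cDd$, there is a process $R$ as in Definition~\ref{defR}.
It is c\`adl\`ag and $\cDd$-valued, it spends zero Lebesgue time on $\pDd$, and its law $\QQ_x$ is unique.
The family $(\QQ_x)_{x\in\cDd}$ is a Markov family, whose semigroup is a strongly continuous Feller semigroup on $C(\cDd)$.
\end{theorem}

\subsection{The scattering process}

\begin{assumption}\label{asF}
The probability densities $\rF$ and $\rG$ on $\R^d$ are radial. We have $\rF(v)\le C(1+|v|)^{-d-\alpha}$, and
$\rF(v)\sim|v|^{-d-\alpha}/\Gamma(\alpha+1)$ as $|v|\to\infty$. If $\beta=*$, then
$\int|v|^{\alpha/2}\rG(v)\dr v<\infty$. If $\beta\in(0,\alpha/2)$, then $\rG(v)\le C(1+|v|)^{-d-\beta}$, and
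$\rG(v)\sim\kappa_\rG|v|^{-d-\beta}$ as $|v|\to\infty$ for some $\kappa_\rG>0$.
\end{assumption}

Take independent random variables $E_n\sim\mathrm{Exp}(1)$, $U_n\sim\rF$ and $W_n\sim2\rG\indiq_\HH$, $n\ge1$,
and a Borel choice of $A_y\in\cI_y$ for $y\in\pDd$. Let $(x,v)\in\cDd\times\R^d$, with $v\cdot\bn_x>0$ if
$x\in\pDd$. For $\e\in(0,1]$, the position $X^\e$ of the scattering process is the following continuous path.
Set $T_0=0$, $X^\e_0=x$ and $V_0=v$. From time $T_n$, the particle moves with velocity $\e^{1/\alpha-1}V_n$ until
a time $\e E_{n+1}$ has elapsed or it hits $\pDd$, whichever comes first. This happens at time $T_{n+1}$.
With $y=X^\e_{T_{n+1}}$, we then set $V_{n+1}=U_{n+1}$ if $y\in\Dd$ and $V_{n+1}=A_yW_{n+1}$ if $y\in\pDd$.
Here is the main theorem of~\cite{BF}, which is Theorem~23 there.

\begin{theorem}\label{th2}
Let Assumptions~\ref{asD} and~\ref{asF} hold. As $\e\to0$, the law of $X^\e$ converges to $\QQ_x$ in
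$\DD(\R_+,\cDd)$ for the $\MS$-topology.
\end{theorem}

Both assumptions are in force from now on. For Theorem~\ref{th1}, which involves neither $\rF$ nor $\rG$,
we pick any pair of densities satisfying Assumption~\ref{asF}.

\section{Preliminaries}\label{sprel}

\subsection{Classical results}

Besides the compensation formula for Poisson measures, we rely on the following facts.

\vip
\noindent{\bf (C1)} The subordinator $\varsigma$ is $\frac12$-stable, so that $\nn_*(\ell>t)=ct^{-1/2}$, and
$e(0)=0$ for $\nn_*$-a.e.\ $e$. If $\sigma$ is a stopping time with $\nn_*(\sigma=0)=0$, then under $\nn_*$,
on $\{\sigma<\ell\}$ and given the past, $e(\sigma+\cdot)$ is distributed as $e(\sigma)+Z$ stopped on leaving $\HH$.
See~\cite[Chapters IV, VI, VIII]{Ber} and~\cite[Chapter III]{Blu}. When $\beta\ne*$, this Markov property holds at
every stopping time, by definition of $\nn_\beta$.

\vip
\noindent{\bf (C2)} For $T>0$, almost surely, $t\mapsto Z^1_t\wedge Z^1_{t-}$ attains its minimum over $[0,T]$ at a
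single time. This time lies in $(0,T)$ and is a continuity point of $Z$, see~\cite{Mil} and~\cite[Chapter VI]{Ber}.

\vip
\noindent{\bf (C3)} For $|z|<r$, the exit time of $z+Z$ from the ball $\{|y|<r\}$ has mean
$c(r^2-|z|^2)^{\alpha/2}$, see~\cite{Get}. The exit position has a positive density outside the ball, see~\cite{BGR}.

\vip
\noindent{\bf (C4)} For a real random walk $(s_n)$ with symmetric atomless steps and $s_0=0$, Sparre Andersen's formula
reads $p_n:=\PP(s_1>0,\dots,s_n>0)=\binom{2n}{n}4^{-n}$, which is of order $n^{-1/2}$, see~\cite[Chapter XII]{Fel}.
Increasing events of independent real random variables are positively correlated (Harris' inequality~\cite{Har}).

\vip
\noindent{\bf (C5)} Let $P^\e$ be Markov kernels on $\cDd$. Let $\cA$ be the set of pairs
$(\varphi,\psi)\in C(\cDd)^2$ for which there are bounded Borel functions $\varphi^\e$ with $\varphi^\e\to\varphi$ and
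$\e^{-1}(P^\e\varphi^\e-\varphi^\e)\to\psi$ uniformly. Suppose that the domain of $\cA$ is dense, as well as the range
of $q-\cA$ for some $q>0$. Then the closure of $\cA$ generates a strongly continuous conservative Feller semigroup $(P_t)$.
If $Y^\e$ is a chain with kernel $P^\e$ and $Y^\e_0\to x$ in probability, then $(Y^\e_{\lfloor t/\e\rfloor})_{t\ge0}$
converges in law, for the $\JS$-topology, to the associated Feller process issued from $x$.
Since $\cA$ is linear and dissipative, this is the combination of the Hille--Yosida and Trotter--Kurtz theorems, see
\cite[Chapter~1, Theorems~4.3 and~6.5, and Chapter~4, Theorem~2.12]{EK}.

\vip
\noindent{\bf (C6)} Let $h_\e,h$ be real functions on a compact metric space. If $h_{\e_n}(x_n)\to h(x)$ whenever
$\e_n\to0$ and $x_n\to x$, then $h$ is continuous and $h_\e\to h$ uniformly. This is an elementary diagonal argument.

\subsection{Random walks in the half-space}

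Let $\xi=E_1U_1$ and $\zeta=E_2W_1$. The density of $\xi$ is $\int_0^\infty\ee^{-t}t^{-d}\rF(z/t)\dr t$. It is bounded by
$C|z|^{-d-\alpha}$ and, by dominated convergence, equivalent to $|z|^{-d-\alpha}$ at infinity. Likewise, if
$\beta\ne*$, the density of $\zeta$ on $\HH$ is bounded by $C|z|^{-d-\beta}$ and equivalent to
$2\kappa_\rG\Gamma(\beta+1)|z|^{-d-\beta}$. If $\beta=*$, then $\E[|\zeta|^{\alpha/2}]<\infty$.
Let $(\xi_n,\zeta_n)_{n\geq1}$ be independent copies of $(\xi,\zeta)$, independent of it, and set
$$
S^\e_t=\e^{1/\alpha}(\xi_1+\dots+\xi_{\lfloor t/\e\rfloor})\quad\text{for }\e\in(0,1],\qquad S^0=Z.
$$
By Skorokhod's invariance principle~\cite{Sko}, $S^\e\to Z$ in law for the $\JS$-topology.

\begin{lemma}\label{walk}
The following bounds hold uniformly in $\e\in[0,1]$, $y>0$, $t>0$ and $z\in\HH$.
\vip
(a) For any stopping time $\sigma$ of $S^\e$,
$\PP(\sup_{s\le\sigma}|S^\e_s|>y)\le Cy^{-\alpha}\E[\sigma\wedge y^\alpha]$.
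\vip
(b) With $\ell=\ell(z+S^\e)$, we have $\E[\ell\wedge t]\le C(\e^{1/2}+z_1^{\alpha/2})t^{1/2}$ and
\begin{equation}\label{half}
\E\Big[\ell\wedge1+\sup_{s\le\ell}|S^\e_s|\wedge1\Big]\le C(\e^{1/2}+z_1^{\alpha/2}).
\end{equation}
\end{lemma}

\begin{proof}
For (a), set $\sigma'=\sigma\wedge y^\alpha$, so that $\PP(\sigma>\sigma')\le y^{-\alpha}\E[\sigma']$.
Wald's identity, or the compensation formula if $\e=0$, gives
$\E[\sum_{s\le\sigma'}(|\Delta S^\e_s|/y)^2\wedge1]\le Cy^{-\alpha}\E[\sigma']$.
This bounds the probability of a jump larger than $y$ during $[0,\sigma']$. The other jumps form a martingale, by symmetry.
By Doob's inequality, the same quantity bounds the probability that this martingale exceeds $y$ in norm during $[0,\sigma']$.

\vip
For (b), suppose first that $\e>0$. Let $s_k=(\xi_1+\dots+\xi_k)\cdot\be_1$, $m=\lceil z_1^\alpha/\e\rceil$ and
$n=\lfloor t/\e\rfloor$. The numbers $\PP(s_k\ge k^{1/\alpha})$ are positive and have a positive limit, so they are bounded
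below. As $m^{1/\alpha}\ge\e^{-1/\alpha}z_1$, the Markov property at step $m$ and Harris' inequality show that
$$
p_{m+n}\ge\PP(s_1>0,\dots,s_m>0,\ s_m\ge m^{1/\alpha})\,\PP(\ell>t)\ge c\,p_m\PP(\ell>t).
$$
By (C4), $\PP(\ell>t)\le C(m/(n+1))^{1/2}\le C(\e^{1/2}+z_1^{\alpha/2})t^{-1/2}$. This extends to $\e=0$, because
$\PP(\ell(z+Z)>t)\le\liminf_{\e\to0}\PP(\ell(2z+S^\e)>t)$. Integrating in $t$ gives the first bound. Then (a) yields
$\PP(\sup_{s\le\ell}|S^\e_s|>y)\le C(\e^{1/2}+z_1^{\alpha/2})y^{-\alpha/2}$, which we integrate over $y\in(0,1)$.
\end{proof}

\begin{lemma}\label{scal}
Set $\gamma=\alpha/2$ if $\beta=*$ and $\gamma=\beta$ otherwise. The image of $\nn$ under
$e\mapsto\lambda e(\cdot/\lambda^\alpha)$ is $\lambda^\gamma\nn$, for all $\lambda>0$. Moreover, $\nn(\ell\wedge1+M\wedge1)<\infty$.
\end{lemma}

\begin{proof}
If $\beta\ne*$, use a change of variables for the first claim and~\eqref{half} for the second.
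If $\beta=*$, the image is a multiple of $\nn_*$, because $Z$ is self-similar and local times are unique up to a factor.
The multiple is read from $\nn_*(\ell>t)=ct^{-1/2}$. Since $Z$ is c\`adl\`ag, a bounded time interval contains finitely many
excursions with $M>1$. Thus $\nn_*(M>1)<\infty$, and $\nn_*(M>y)=Cy^{-\alpha/2}$ by scaling.
\end{proof}

A path $w$ with $w(0)\in K$ \emph{leaves $K$ cleanly} if $\ell_K(w)<\infty$, if $w$ stays at positive distance from
$K^c$ on $[0,\ell_K(w))$, and if $w(\ell_K(w))\notin\overline K$. At such a path, the exit time and the positions just before
and at the exit time are clearly $\JS$-continuous.

\begin{lemma}\label{clean}
If $K\ne\R^d$ is open and convex and $z\in K$, then $z+Z$ a.s.\ leaves $K$ cleanly.
\end{lemma}

\begin{proof}
Run the process until it exits the ball with center $z$ and radius $\frac12d(z,K^c)$. Repeat from the new position as
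long as it belongs to $K$. By (C3), no round ends on $\partial K$. By scaling and isotropy, each round ends, with a fixed
positive probability, beyond the supporting hyperplane of $K$ at a boundary point nearest to its start.
So there are finitely many rounds.
\end{proof}

\subsection{The domain seen from its boundary}

The function $\Lambda_\Dd$ is continuous on $\cDd\times\R^d$. Indeed, if $(y_n,z_n)\to(y,z)$ and
$\Lambda_\Dd(y_n,z_n)\to p$, then $p\in[y,z]\cap\cDd$ and $[p,z]\setminus\{p\}$ does not meet $\Dd$.
If $p\ne\Lambda_\Dd(y,z)$, the segment joining these two points lies in $\pDd$, which contradicts strict convexity.

\vip
For $A\in O(d)$, let $x_A$ be the point of $\pDd$ with inward normal $A\be_1$. Thus $A\in\cI_x$ means that $x=x_A$. We set
$$
\Dd_A=A^{-1}(\Dd-x_A)\subset\HH,\qquad\ell_A=\ell_{\Dd_A},\qquad j_A=A\,g_{\Dd_A},
$$
so that $\ell_\Dd(x_A+Ae)=\ell_A(e)$ and $g_\Dd(x_A+Ae)=x_A+j_A(e)$. Note that $\ell_A\le\ell$ and $|j_A|\le C(M\wedge1)$.
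As $\pDd$ is $C^2$, we can fix a ball $B=B_{r_0}$ contained in every $\Dd_A$.

\vip
For $x\in\pDd$, let $\Theta(A,x)=OA$, where $O$ is the rotation in the plane of $A\be_1$ and $\bn_x$ that maps the first vector to the
second. If the two vectors are equal we take $O=I$, and if they are opposite we take the reflection in $\bn_x^\perp$.
The map $\Theta$ is Borel, $\Theta(A,x)\in\cI_x$, and
\begin{equation}\label{theta}
\|\Theta(A,x)-A\|=|\bn_x-\bn_{x_A}|\le C|x-x_A|.
\end{equation}

\begin{lemma}\label{geo}
For all $A,A'\in O(d)$, we have $\Dd_{A'}\subset(1+C\|A-A'\|)\Dd_A$.
\end{lemma}

\begin{proof}
Let $h(\theta)=\max_{y\in\cDd}y\cdot\theta$ be the support function. For $\theta\ne0$, $\nabla h(\theta)$ is the boundary point with
outward normal $\theta/|\theta|$, see~\cite[Section~2.5]{Sch}. The Gauss map being a $C^2$ diffeomorphism, $h$ is $C^3$ away
from $0$, and $x_A=\nabla h(-A\be_1)$. The support function of $\Dd_A$ is $h_A(\theta)=h(A\theta)-x_A\cdot A\theta$.
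It vanishes at $-\be_1$, and so does its gradient. On $\{\frac12\le|\theta|\le1\}$, the function $h_{A'}-h_A$ and its Hessian
are bounded by $C\|A-A'\|$. Hence, for $|\theta|=1$,
$$
|h_{A'}(\theta)-h_A(\theta)|\le C\|A-A'\|\,|\theta+\be_1|^2,
$$
by Taylor's formula if $|\theta+\be_1|\le1$ and trivially otherwise. Since $B\subset\Dd_A$, we also have
$h_A(\theta)\ge r_0(1+\theta_1)=\frac{r_0}2|\theta+\be_1|^2$. Thus $h_{A'}\le(1+C\|A-A'\|)h_A$.
\end{proof}

For $q>0$ and bounded Borel functions $f$ on $\cDd$ and $\varphi$ on $\pDd$, we finally introduce
$$
\Psi_\varphi(w)=\int_0^{\ell_\Dd(w)}\ee^{-qt}f(w(t))\,\dr t+\ee^{-q\ell_\Dd(w)}\varphi(g_\Dd(w)),\qquad
\Phi_A(e)=\Psi_\varphi(x_A+Ae)-\varphi(x_A).
$$
If $f$ and $\varphi$ are Lipschitz, then $\Psi_\varphi$ is $\JS$-continuous at any path that leaves $\Dd$ cleanly, and
\begin{equation}\label{dom}
|\Phi_A|\le C\big(\|f\|+\|\varphi\|+[\varphi]\big)(\ell\wedge1+M\wedge1),
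\end{equation}
with $C$ depending on $q$ but not on $A$.

\section{Convergence of the discrete excursion measures}\label{sexc}

Let $e^\e$ be the path $\e^{1/\alpha}\zeta+S^\e$ stopped on leaving $\HH$. We set $\nn^\e=c_\e\PP(e^\e\in\cdot)$, where
$$
c_\e=\frac1{\E[1-\ee^{-\e-\ell(e^\e)}]}\quad\text{if }\beta=*,\qquad
c_\e=\frac{\e^{-\beta/\alpha}}{2\kappa_\rG\Gamma(\beta+1)}\quad\text{otherwise.}
$$
Since $\PP(\ell(e^\e)>1)\ge p_{\lfloor1/\e\rfloor}$, we have $c_\e\le C\e^{-1/2}$ in both cases.

\begin{proposition}\label{cons}
(a) We have $\nn(\ell_B>0)=\infty$ and, for all $r>0$, $\nn_*(\ell_{B_r}=0)=0$.
\vip
(b) For $q>0$ and Lipschitz functions $f$ and $\varphi$, $\nn^\e(\Phi_A)\to\nn(\Phi_A)$ as $\e\to0$, uniformly in $A\in O(d)$.
\end{proposition}

To prove (b), it suffices by (C6) to fix sequences $\e\to0$ and $A_\e\to A$ and to show that $\nn^\e(\Phi_{A_\e})\to\nn(\Phi_A)$.
Constants may depend on $q,f,\varphi$ in this section.

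\begin{proof}[Proof when $\beta\in(0,\alpha/2)$]
First, $\nn(\ell_B>0)=\int_B|z|^{-d-\beta}\dr z=\infty$. Under $\nn^\e$, the starting point $e(0)$ has a density
$k_\e(z)\le C|z|^{-d-\beta}$, which tends to $|z|^{-d-\beta}$ on $\HH$. We have
$\nn^\e(\Phi_{A_\e})=\int_\HH k_\e\phi_\e$, where $\phi_\e(z)=\E[\Phi_{A_\e}(z+S^\e)]$.
For $z\notin\partial\Dd_A$, $\phi_\e(z)$ tends to $\E[\Phi_A(z+Z)]$. This follows from Lemma~\ref{clean} if $z\in\Dd_A$, and from the
continuity of $\Lambda_\Dd$ otherwise. By~\eqref{half} and~\eqref{dom}, $|\phi_\e(z)|\le C[(\e^{1/2}+|z|^{\alpha/2})\wedge1]$.
So the region $|z|\le\e^{1/\alpha}$ contributes at most $Cc_\e\e^{1/2}\to0$, and dominated convergence applies on the rest.
\end{proof}

\begin{proof}[Proof when $\beta=*$]
{\it Step 1.} We show that for all $p>\alpha/2$,
\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_{\e\to0}\nn^\e(\ell\wedge\eta+M_\eta^p\wedge1)=0.
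\end{equation}
Apply Lemma~\ref{walk} conditionally on $\zeta$. Point (b) gives $\nn^\e(\ell\wedge t)\le Ct^{1/2}$, and then (a) gives
$$
\nn^\e(M_\eta>2y)\le Cy^{-\alpha/2}\,\E\big[|\zeta|^{\alpha/2}\indiq_{\{\e^{1/\alpha}|\zeta|>y\}}\big]
+Cy^{-\alpha}(\eta\wedge y^\alpha)^{1/2}.
$$
Integrate against $y^{p-1}\dr y$ on $(0,1)$ and use dominated convergence.

\vip
{\it Step 2.} We define a walk $\tilde S^\e$, issued from $0$ and jumping at the multiples of $\e$, as follows.
Call $n\e$ a \emph{renewal time} if the first coordinate of $\tilde S^\e$ equals its running minimum at that time.
The jump at time $(n+1)\e$ is $\e^{1/\alpha}\zeta_{n+1}$ if $n\e$ is a renewal time, and $\e^{1/\alpha}\xi_{n+1}$ otherwise.
Let $0=\sigma_0<\sigma_1<\cdots$ be the renewal times. The paths $\tilde S^\e_{\sigma_k+\e+\cdot}-\tilde S^\e_{\sigma_k}$, stopped
on leaving $\HH$, are independent copies of $e^\e$, and $\sigma_{k+1}-\sigma_k$ is $\e$ plus the duration of the corresponding copy.
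Hence $\sum_k\E[\ee^{-\sigma_k}]=c_\e$, and there are on average at most $\ee^tc_\e$ renewal times in $[0,t]$. Therefore
$$
\E\Big[\sup_{[0,t]}|\tilde S^\e-S^\e|\wedge1\Big]\le C\ee^t\e^{-1/2}\,\E\big[(\e^{1/\alpha}|\zeta-\xi|)\wedge1\big]\to0
$$
by dominated convergence, since $\E[|\zeta-\xi|^{\alpha/2}]<\infty$ and $1/\alpha>1/2$. By Skorokhod's representation, we may
thus assume that $\tilde S^\e\to Z$ a.s.\ for the $\JS$-topology.

\vip
Let $T\sim\mathrm{Exp}(1)$ be independent of these processes. Let $\rho_\e$ be the last renewal time in $[0,T]$, and let $\rho$ be the time of the
minimum of $Z^1$ on $[0,T]$. Set
$$
\omega^\e=\tilde S^\e_{\rho_\e+\e+\cdot}-\tilde S^\e_{\rho_\e},\qquad\omega=Z_{\rho+\cdot}-Z_\rho.
$$
Up to their exit from $\HH$, these are the excursions straddling $T$. Consider a bounded functional $\phi$ of the path stopped at $\ell$.
Summing over $k$, respectively using the compensation formula and the normalization of $\mathfrak l$, we find
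\begin{equation}\label{strad}
\E[\phi(\omega^\e)]=\nn^\e\big((1-\ee^{-\e-\ell})\phi\big),\qquad\E[\phi(\omega)]=\nn_*\big((1-\ee^{-\ell})\phi\big).
\end{equation}
The first coordinate of $\tilde S^\e$ attains its minimum over $[0,T]$ at $\rho_\e$. By (C2), $\rho_\e\to\rho$ and $Z$ is continuous at
$\rho$. Hence $\omega^\e\to\omega$ a.s.\ for the $\JS$-topology.

\vip
{\it Step 3.} We show that for all $r>0$, with $\sigma=\ell_{B_r}$,
\begin{equation}\label{early}
\lim_{\eta\to0}\limsup_{\e\to0}\PP(\sigma(\omega^\e)\le\eta)=0.
\end{equation}
On $\{\sigma\le\eta\}$, we have $1-\ee^{-\e-\ell}\le\e+\ell\wedge\eta+(\ell-\sigma)\wedge1$. If moreover $\sigma<\ell$, the point
$z=e(\sigma)$ lies in $\HH\setminus B_r$, so that $2rz_1\le|z|^2\le M_\eta^2$. By~\eqref{strad}, the Markov property at $\sigma$
and~\eqref{half},
$$
\PP(\sigma(\omega^\e)\le\eta)\le\e c_\e+\nn^\e(\ell\wedge\eta)+C\e^{1/2}c_\e\,\PP\big(\sigma(e^\e)<\ell(e^\e)\big)
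+C_r\,\nn^\e(M_\eta^\alpha\wedge1).
$$
The probability on the right tends to $0$ with $\e$. Indeed, $e^\e=\e^{1/\alpha}e^1(\cdot/\e)$, the path $e^1$ visits finitely many points of
$\HH$, and $\e^{-1/\alpha}B_r$ increases to $\HH$. So~\eqref{early} follows from~\eqref{small}.

\vip
If $\ell_{B_{2r}}(\omega)=0$, then $\omega$ visits $\HH\setminus B_{2r}$, which is disjoint from $\overline{B_r}$, at arbitrarily small times.
This forces $\sigma(\omega^\e)\to0$, which has probability zero by~\eqref{early}. In view of~\eqref{strad}, and since $\nn_*$ has infinite
mass, (a) is proved.

\vip
{\it Step 4.} Fix $\eta>0$. Almost surely on $\{\ell_B(\omega)>\eta\}$, the path $\omega$ is continuous at $\eta$, and
$\omega(\eta+\cdot)$ leaves both $\Dd_A$ and $\HH$ cleanly, by~\eqref{strad}, (C1) and Lemma~\ref{clean}.
On $\{\ell_B(\omega^\e)>\eta\}$, the path $\omega^\e$ leaves neither $\Dd_{A_\e}$ nor $\HH$ before time $\eta$.
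Hence $(\ell(\omega^\e),\Phi_{A_\e}(\omega^\e))-(\ell(\omega),\Phi_A(\omega))$, multiplied by the indicators of these two events, tends to $0$ a.s.
By Step~3, we may let $\eta\to0$, and this difference itself tends to $0$ in probability.
For $\delta>0$, we have $\PP(\ell(\omega)=\delta)=0$, so~\eqref{strad} and bounded convergence give
$$
\nn^\e(\Phi_{A_\e};\ell>\delta)=\E\Big[\frac{\Phi_{A_\e}(\omega^\e)\indiq_{\{\ell(\omega^\e)>\delta\}}}{1-\ee^{-\e-\ell(\omega^\e)}}\Big]
\longrightarrow\nn_*(\Phi_A;\ell>\delta).
$$
On $\{\ell\le\delta\}$, \eqref{dom} bounds $|\Phi_{A_\e}|$ and $|\Phi_A|$ by $C(\ell\wedge\delta+M_\delta\wedge1)$.
We let $\delta\to0$, using~\eqref{small} with $p=1$ and Lemma~\ref{scal}.
\end{proof}

\section{The Lipschitz estimate}\label{slip}

\begin{proposition}\label{lip}
For all $A,A'\in O(d)$, we have $\nn(\ell_A)\le C$ and
$$
\nn\big(|\ell_A-\ell_{A'}|+|j_A-j_{A'}|\big)\le C\|A-A'\|.
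$$
\end{proposition}

\begin{proof}
By Lemma~\ref{geo}, with $\lambda=1+C\|A-A'\|$, both $\Dd_A$ and $\Dd_{A'}$ lie between
$$
K_0=\lambda^{-1}\Dd_A\qquad\text{and}\qquad K_1=\lambda\Dd_A=\mu K_0,\quad\text{where }\mu=\lambda^2.
$$
Note that $\mu$ is bounded. We fix a constant $\Delta\ge1$ larger than the diameter of any such $K_1$.
Since $|j_A-j_{A'}|\le|g_{\Dd_A}-g_{\Dd_{A'}}|+C\|A-A'\|(M\wedge1)$, it suffices to bound $\nn(\ell_A)$ and to prove that
$\nn(\ell_{K_1}-\ell_{K_0})$ and $\nn(|g_{\Dd_A}-g_{\Dd_{A'}}|)$ are at most $C(\mu-1)$.

\vip
{\it Step 1.} By the Markov property at time $1$ and (C3), $\nn(\ell_{K_1})\le\nn(\ell\wedge1)+C\nn(\ell>1)\le C$.
In particular, $\nn(\ell_A)\le C$. Lemma~\ref{scal} gives $\nn(\ell_{\mu K_0})=\mu^{\alpha-\gamma}\nn(\ell_{K_0})$, whence
\begin{equation}\label{time}
\nn(\ell_{K_1}-\ell_{K_0})=(\mu^{\alpha-\gamma}-1)\,\nn(\ell_{K_0})\le C(\mu-1).
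\end{equation}

{\it Step 2.} Let $\sigma=\ell_{K_0}$, which is positive a.e.\ when $\beta=*$, by Proposition~\ref{cons}-(a).
Set $y=e(\sigma-)$ and $z=e(\sigma)$. Let $J(y,z)$ be the length of $[y,z]\cap(K_1\setminus K_0)$, and let
$$
N=\Delta\wedge\sup\{|e(t)-z|:\sigma\le t\le\ell_{K_1}\}.
$$
Let $K$ be $\Dd_A$ or $\Dd_{A'}$. We discard the null set where $\sigma=0$ and $z\in\partial K$. If $z\notin K$, then
$g_K=\Lambda_K(y,z)$ is within $J(y,z)$ of $\Lambda_{K_1}(y,z)$. If $z\in K$, then $\Lambda_{K_1}(y,z)=z$ and
$\sigma<\ell_K\le\ell_{K_1}$, so that $|g_K-z|\le N$. Consequently,
$$
|g_{\Dd_A}-g_{\Dd_{A'}}|\le2J(y,z)+2N.
$$

{\it Step 3.} We bound $\nn(N)$. If $z\notin K_1$, then $N=0$. Let $z\in K_1$ and $\delta=d(z,K_1^c)$. The set $K_1$ is contained in a
half-space whose boundary is at distance $\delta$ from $z$. It also contains a ball of radius $r_0\vee\delta$ that contains $z$ at
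distance $\delta$ from its boundary. By~\eqref{half} with $\e=0$ and (C3),
$$
\E\Big[\Delta\wedge\sup_{t\le\ell_{K_1}(z+Z)}|Z_t|\Big]\le C\delta^{\alpha/2}\le C\,\E[\ell_{K_1}(z+Z)].
$$
The Markov property at $\sigma$ and~\eqref{time} give $\nn(N)\le C\nn(\ell_{K_1}-\ell_{K_0})\le C(\mu-1)$.

\vip
{\it Step 4.} We bound $\nn(J(y,z))$. Let $y\in\overline{K_0}$ and $\kappa>0$. Passing to polar coordinates around $y$ and using
$\int_s^\infty r^{-1-\kappa}\dr r=s^{-\kappa}/\kappa$, we get
\begin{equation}\label{polar}
\int_{\R^d}\frac{J(y,w)}{|w-y|^{d+\kappa}}\,\dr w=\frac1\kappa\int_{K_1\setminus K_0}|w-y|^{1-d-\kappa}\dr w.
\end{equation}
The event $\{\sigma=0\}$ only matters when $\beta\ne*$. On this event $y=0$, and~\eqref{polar} with $\kappa=\beta<1$ gives
$$
\nn(J(y,z);\sigma=0)=\frac{\mu^{1-\beta}-1}\beta\int_{K_0}|w|^{1-d-\beta}\dr w\le C(\mu-1).
$$
Now fix $y\in K_0$ and set $\phi(w)=(|w-y|\wedge\Delta)|w-y|^{-d-\alpha}$. This function is Lipschitz and integrable on $K_0^c$, and equals
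$|w-y|^{1-d-\alpha}$ on $K_1$. Since $K_1^c=\mu K_0^c$ and $sK_0^c\subset K_0^c$ for $s\ge1$,
\begin{align*}
\int_{K_1\setminus K_0}\phi&=\int_{K_0^c}\big[\phi(w)-\mu^d\phi(\mu w)\big]\dr w
\le\int_{K_0^c}\big[\phi(w)-\phi(\mu w)\big]\dr w\\
&\le\int_1^\mu\!\!\int_{K_0^c}|w||\nabla\phi(sw)|\,\dr w\,\dr s\le(\mu-1)\int_{K_0^c}|w||\nabla\phi(w)|\,\dr w.
\end{align*}
We have $|\nabla\phi(w)|\le C(1\wedge\frac\Delta{|w-y|})|w-y|^{-d-\alpha}$ and $|w|\le|w-y|+\Delta$. So~\eqref{polar} with $\kappa=\alpha$ yields
\begin{equation}\label{comp}
\int_{K_0^c}\frac{J(y,w)}{|w-y|^{d+\alpha}}\,\dr w\le C(\mu-1)\int_{K_0^c}\frac{|w|\wedge1}{|w-y|^{d+\alpha}}\,\dr w
\qquad\text{for all }y\in K_0.
\end{equation}
Finally, for any Borel function $\psi\ge0$,
$$
\nn\big(\psi(e(\sigma-),e(\sigma));\sigma>0\big)
=\nn\Big(\int_0^\sigma\!\!\int_{K_0^c}\frac{\psi(e(t),w)}{|w-e(t)|^{d+\alpha}}\,\dr w\,\dr t\Big).
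$$
Indeed, for the stable process issued from a point of $K_0$, this is the compensation formula for its jumps, by Lemma~\ref{clean}.
It passes to $\nn$ by the Markov property at time $\eta$ on $\{\sigma>\eta\}$ and monotone convergence as $\eta\to0$.
Applying it to both sides of~\eqref{comp}, we conclude that
$$
\nn(J(y,z);\sigma>0)\le C(\mu-1)\,\nn(|e(\sigma)|\wedge1)\le C(\mu-1)\,\nn(M\wedge1)\le C(\mu-1).\qedhere
$$
\end{proof}

\section{The process issued from the boundary}\label{sbound}

By Lemma~\ref{scal}, we can choose $\delta_k\downarrow0$ such that the sets $\cE_k=\{\ell>\delta_k\}$, $k\ge1$, satisfy
$\nn(M\wedge1;\cE_k^c)\le2^{-k}$. They have finite measure and are invariant under the isometries fixing $\be_1$.

\begin{lemma}\label{exist}
For every $x\in\pDd$, equation~\eqref{sde} has a solution $(b,a)$. Any process $R$ as in Definition~\ref{defR}-(a) is c\`adl\`ag and
$\cDd$-valued, and $R_0=x$. Almost surely, a.e.\ $t\geq0$ belongs to some interval $(\tau_{u-},\tau_u)$, so that $R_t\in\Dd$.
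\end{lemma}

\begin{proof}
{\it Step 1.} Let $\Pi$ be a Poisson measure with its augmented filtration. Take $b^0\equiv x$ and $a^0$ constant in $\cI_x$.
For $k\ge1$, define the $\pDd$-valued process $b^k$ and the predictable process $a^k$, jump after jump, by
$$
b^k_u=x+\int_0^u\!\!\int_{\cE_k}j_{a^k_v}(e)\,\Pi(\dr v,\dr e),\qquad a^k_u=\Theta(a^{k-1}_u,b^k_{u-})\in\cI_{b^k_{u-}}.
$$
By~\eqref{theta}, $\|a^k_u-a^{k-1}_u\|\le C|b^k_{u-}-b^{k-1}_{u-}|$. By Proposition~\ref{lip}, the bounded function
$m_k(u)=\E[\sup_{[0,u]}|b^k-b^{k-1}|]$ satisfies $m_k(u)\le C\int_0^um_k(v)\dr v+Cu2^{-k}$. Hence $\sum_km_k(u)<\infty$, by Gronwall's lemma.
So $(b^k,a^k)$ converges locally uniformly, a.s.\ and in $L^1$, to a pair $(b,a)$. Here $b$ is c\`adl\`ag and adapted, $a$ is predictable,
and $a_u\in\cI_{b_{u-}}$. Proposition~\ref{lip} allows us to pass to the limit in the integral, which gives~\eqref{sde}.

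\vip
{\it Step 2.} Consider any solution. The increments of $\tau$ lie between those of the subordinators $\sum_{v\le u}\ell_B(e_v)$ and
$\sum_{v\le u}\ell(e_v)$. By Proposition~\ref{cons}-(a), $\tau$ increases strictly to infinity. Thus $L$ is finite and continuous, $L_0=0$,
and $t\mapsto b_{L_t}$ is c\`adl\`ag. Replace the latter by $R$ on the intervals $[\tau_{u-},\tau_u)$ for which $M(e_u)>\delta$, of which there
are locally finitely many. The resulting path is c\`adl\`ag and is uniformly within $2\delta$ of $R$. So $R$ is c\`adl\`ag.
Finally, $R$ takes values in $\Dd$ on the intervals $(\tau_{v-},\tau_v)$, and those with $v\le u$ have total length $\tau_u$.
\end{proof}

We now solve the resolvent equation on the boundary.

\begin{proposition}\label{bord}
There is $q_0>0$ with the following property. For $q\ge q_0$ and $f:\cDd\to\R$ Lipschitz, there is a Lipschitz function
$\varphi:\pDd\to\R$ such that $q\|\varphi\|\le\|f\|$ and $\nn(\Phi_A)=0$ for all $A\in O(d)$.
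\end{proposition}

\begin{proof}
Given $x,x'\in\pDd$, take $A\in\cI_x$ and $A'=\Theta(A,x')$. By~\eqref{theta} and Proposition~\ref{lip}, there is a constant $C_0$ such that
$\nn(|\ell_A-\ell_{A'}|+|j_A-j_{A'}|)\le C_0|x-x'|$. Since $\nn(\ell_B>0)=\infty$, there are $q_0$ and $k_0$ such that
$\nn(1-\ee^{-q_0\ell_B};\cE_{k_0})\ge C_0+1$. Fix $q\ge q_0$ and $k\ge k_0$, and set $m=\nn(\cE_k)$. Then
$\nn(\ee^{-q\ell_A};\cE_k)\le m-C_0-1$ for every $A$. Define
$$
\mathcal T\varphi(x)=m^{-1}\,\nn\big(\Psi_\varphi(x+Ae);\cE_k\big),
$$
which does not depend on the choice of $A\in\cI_x$. This map is a strict contraction for the supremum norm, and it preserves the condition
$q\|\varphi\|\le\|f\|$. Under this condition,
$$
|\Psi_\varphi(x+Ae)-\Psi_\varphi(x'+A'e)|\le C[f]|x-x'|\ell_A+2\|f\||\ell_A-\ell_{A'}|
+[\varphi]\big(\ee^{-q\ell_A}|x-x'|+|j_A-j_{A'}|\big).
$$
Integrating over $\cE_k$, we get $m[\mathcal T\varphi]\le C_f+(m-1)[\varphi]$, where $C_f$ does not depend on $k$. So $\mathcal T$ preserves the compact set
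$\{q\|\varphi\|\le\|f\|,\ [\varphi]\le C_f\}$ and has a fixed point $\varphi_k$ in it. This means that $\nn(\Phi_A;\cE_k)=0$ for all $A$ when
$\varphi=\varphi_k$. Any uniform limit point of $(\varphi_k)$ is suitable, by~\eqref{dom} and dominated convergence.
\end{proof}

For $q,f,\varphi$ as in this proposition, we extend $\varphi$ to $\cDd$ by setting $\varphi(x)=\E[\Psi_\varphi(x+Z)]$ for $x\in\Dd$.
We keep this notation until the end of Section~\ref{sres}.

\begin{lemma}\label{mart}
Let $R$ be any process as in Definition~\ref{defR}-(a). Then $\varphi(x)=\E[\int_0^\infty\ee^{-qs}f(R_s)\dr s]$.
Moreover, for every $t$ outside a Lebesgue-null set that does not depend on $q$ and $f$,
\begin{equation}\label{markov}
\E\Big[\int_0^\infty\ee^{-qs}f(R_{t+s})\,\dr s\,\Big|\,R_r,\ r\le t\Big]=\varphi(R_t).
\end{equation}
\end{lemma}

\begin{proof}
Set $N_u=\int_0^{\tau_u}\ee^{-qs}f(R_s)\dr s+\ee^{-q\tau_u}\varphi(b_u)$. This is a Lipschitz function of $(\tau_u,b_u)$, a process of finite
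variation that moves only by jumps. Hence $N$ also moves only by jumps:
$$
N_u=\varphi(x)+\int_0^u\!\!\int_\cE\ee^{-q\tau_{v-}}\Phi_{a_v}(e)\,\Pi(\dr v,\dr e).
$$
By~\eqref{dom} and since $\nn(\Phi_A)=0$, $N$ is a bounded martingale. Its limit is $\int_0^\infty\ee^{-qs}f(R_s)\dr s$, which proves the first claim.

\vip
By Lemma~\ref{exist} and Fubini's theorem, for a.e.\ $t$, we a.s.\ have $\tau_{L_t-}<t<\tau_{L_t}$. Fix such a $t$ and let
$H=\prod_{i=1}^nh_i(R_{t_i})$, with $t_i\le t$ and $h_i$ bounded and Borel. Since $\{L_t\le u\}=\{\tau_u\ge t\}$, $L_t$ is a stopping time, and $H$ is
$\cG_{L_t}$-measurable. Optional stopping of $N$ at $L_t$ gives
$$
\E\Big[H\int_0^\infty\ee^{-qs}f(R_{t+s})\,\dr s\Big]
=\E\Big[\sum_uH\,\indiq_{\{0<t-\tau_{u-}<\ell_{a_u}(e_u)\}}\,\Psi_\varphi\big(b_{u-}+a_ue_u(t-\tau_{u-}+\cdot)\big)\Big].
$$
In the term of index $u$, the product of $H$ and the indicator is a function of predictable quantities and of the restriction of $e_u$ to
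$[0,t-\tau_{u-}]$. Apply the compensation formula, then the Markov property of $\nn$ at time $t-\tau_{u-}$, then the compensation formula
backwards. By isotropy of $Z$, this replaces the last factor by $\varphi(b_{u-}+a_ue_u(t-\tau_{u-}))=\varphi(R_t)$.
The right side therefore equals $\E[H\varphi(R_t)]$.
\end{proof}

\section{Convergence of the resolvents and Markov property}\label{sres}

Let $P^\e(y,\cdot)$ be the law of $\Lambda_\Dd(y,y+\e^{1/\alpha}\xi)$ if $y\in\Dd$, and the law of $\Lambda_\Dd(y,y+\e^{1/\alpha}A_y\zeta)$ if $y\in\pDd$.
For a chain $(Y_n)_{n\ge0}$ with kernel $P^\e$, we set $R^\e_t=Y_{\lfloor t/\e\rfloor}$.

\begin{proposition}\label{feller}
There is a strongly continuous Feller semigroup $(P_t)$ on $C(\cDd)$ such that $\varphi=\int_0^\infty\ee^{-qt}P_tf\,\dr t$ for all $q\ge q_0$ and all
Lipschitz $f$. If $Y_0\to x$ in probability as $\e\to0$, then $R^\e$ converges in law, for the $\JS$-topology, to the corresponding Feller
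process issued from $x$.
\end{proposition}

\begin{proof}
Fix $q\ge q_0$ and $f$ Lipschitz, and set $\varphi^\e(x)=\E_x[\int_0^\infty\ee^{-qt}f(R^\e_t)\dr t]$. Conditioning on the first step gives
\begin{equation}\label{disc}
P^\e\varphi^\e-\varphi^\e=(\ee^{q\e}-1)(\varphi^\e-f/q).
\end{equation}
By the strong Markov property at the first visit to $\pDd$ after time $0$,
$$
\varphi^\e(x)=\E[\Psi_{\varphi^\e}(x+S^\e)]\quad\text{for }x\in\Dd,\qquad
P^\e\varphi^\e(x_A)=\E[\Psi_{\varphi^\e}(x_A+Ae^\e)]\quad\text{for }A\in O(d).
$$

{\it Step 1.} We show that $m_\e=\sup_{\pDd}|\varphi^\e-\varphi|$ tends to $0$. By~\eqref{disc}, $P^\e\varphi^\e=\varphi^\e+O(\e)$ uniformly. Hence, uniformly in $A$,
$$
c_\e(\varphi^\e-\varphi)(x_A)=\nn^\e\big(\ee^{-q\ell_A}(\varphi^\e-\varphi)(x_A+j_A)\big)+\nn^\e(\Phi_A)+O(\e c_\e).
$$
Recall that $\nn^\e$ has mass $c_\e$. Taking absolute values and the supremum over $A$, we obtain
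$$
m_\e\inf_A\nn^\e(1-\ee^{-q\ell_A})\le\sup_A|\nn^\e(\Phi_A)|+O(\e c_\e).
$$
The right side tends to $0$, by Propositions~\ref{cons}-(b) and~\ref{bord}. Applied to the constant functions $q$ and $0$ in place of $f$ and $\varphi$,
Proposition~\ref{cons}-(b) also shows that the infimum converges to $\inf_A\nn(1-\ee^{-q\ell_A})\ge\nn(1-\ee^{-q\ell_B})>0$.

\vip
{\it Step 2.} We show that $\varphi$ is continuous on $\cDd$ and that $\varphi^\e\to\varphi$ uniformly. By (C6) and Step~1, it is enough to check that
$\E[\Psi_\varphi(x_\e+S^\e)]\to\varphi(x)$ when $x_\e\in\Dd$ tends to $x\in\cDd$. If $x\in\Dd$, this follows from Lemma~\ref{clean}. If $x\in\pDd$, we apply~\eqref{half}
in the half-space tangent to $\Dd$ at $x$. With $\ell'=\ell_\Dd(x_\e+S^\e)$ and $C$ depending on $q,f,\varphi$, we get
$$
|\E[\Psi_\varphi(x_\e+S^\e)]-\varphi(x)|\le C\,\E\Big[|x_\e-x|+\ell'\wedge1+\sup_{t\le\ell'}|S^\e_t|\wedge1\Big]\le C\big(\e^{1/2}+|x_\e-x|^{\alpha/2}\big).
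$$

{\it Step 3.} By~\eqref{disc} and Step~2, the pair $(\varphi,q\varphi-f)$ belongs to the set $\cA$ of (C5). So the range of $q-\cA$ contains all Lipschitz
functions. Next, $q\|\varphi\|\le\|f\|$ on $\cDd$, and $q\varphi(x)\to f(x)$ as $q\to\infty$. For $x\in\Dd$, this follows from the definition of $\varphi(x)$.
For $x\in\pDd$, it follows from Lemmas~\ref{exist} and~\ref{mart}. Bounded pointwise convergence implies weak convergence in $C(\cDd)$, so the
domain of $\cA$ is dense by the Hahn--Banach theorem. We conclude by (C5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $x\in\pDd$. Lemma~\ref{exist} gives the existence and the path properties. Let $R$ be any process as in Definition~\ref{defR}-(a), let $t\ge0$,
and let $H$ be a bounded measurable function of $(R_r)_{r\le t}$. Apply~\eqref{markov} along a sequence $t_n\downarrow t$. Since $R$ is right-continuous
and $\varphi$ is continuous, \eqref{markov} holds at $t$ as well. By Proposition~\ref{feller}, for $q\ge q_0$ and $f$ Lipschitz,
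$$
\int_0^\infty\ee^{-qs}\,\E[Hf(R_{t+s})]\,\dr s=\int_0^\infty\ee^{-qs}\,\E[HP_sf(R_t)]\,\dr s.
$$
Both integrands are right-continuous, so they coincide, by injectivity of the Laplace transform. Thus $R$ is Markov with semigroup $(P_s)$.
In particular, its law $\QQ_x$ is unique and depends measurably on $x\in\pDd$, so that Definition~\ref{defR}-(b) makes sense.

\vip
Let now $x\in\Dd$. The path properties are inherited from the previous case, and~\eqref{markov} again holds for every $t$.
On $\{t<\ell_\Dd(x+Z)\}$, this follows from the first claim of Lemma~\ref{mart}, the Markov property of $Z$ and the definition of $\varphi$ on $\Dd$.
On the complement, it is the previous case applied conditionally on $Z$. As above, $R$ is Markov with semigroup $(P_s)$.
\end{proof}

\section{Convergence of the scattering process}\label{skin}

\begin{proof}[Proof of Theorem~\ref{th2}]
{\it Step 1.} For fixed $\e$, $T_n\to\infty$ a.s., so that $X^\e$ is defined at all times. Indeed, fix a ball of radius $2r$ in $\Dd$. From any point of
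$\cDd$, a ray that meets the concentric ball of radius $r$ travels at least $r$ before leaving $\Dd$, and the directions of such rays have measure bounded
below. Hence there is $c>0$ such that, given the past, each flight after the first lasts at least $c$ with probability at least $c$.

\vip
{\it Step 2.} Set $Y_n=X^\e_{T_{n+1}}$. We have $X^\e_{T_{n+1}}=\Lambda_\Dd(X^\e_{T_n},X^\e_{T_n}+\e^{1/\alpha}E_{n+1}V_n)$. So $(Y_n)$ is a Markov chain with kernel $P^\e$,
and $|Y_0-x|\le\e^{1/\alpha}E_1|v|\to0$. By Proposition~\ref{feller} and the proof of Theorem~\ref{th1}, $R^\e_t=Y_{\lfloor t/\e\rfloor}$ converges in law, for the
$\JS$-topology, to a process $R$ with law $\QQ_x$.

\vip
{\it Step 3.} We show that for all $t>0$, $\max_{n\le t/\e}|T_n-n\e|\to0$ in probability. Let $m_\e$ be the number of indices $n\le t/\e$ such that
$Y_n\in\pDd$. For any continuous $\phi\ge\indiq_{\pDd}$,
$$
\limsup_{\e\to0}\E[\e m_\e]\le\lim_{\e\to0}\E\Big[\int_0^{t+1}\phi(R^\e_s)\,\dr s\Big]=\E\Big[\int_0^{t+1}\phi(R_s)\,\dr s\Big].
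$$
Letting $\phi$ decrease to $\indiq_{\pDd}$ gives $\E[\e m_\e]\to0$, by Theorem~\ref{th1}. The $k$-th flight lasts at most $\e E_k$, with equality unless it
ends on $\pDd$. By the Cauchy--Schwarz inequality, for all $n\le t/\e$,
$$
0\le\e\sum_{k\le n}E_k-T_n\le\Big(\e\sum_{k\le t/\e}E_k^2\Big)^{1/2}(\e m_\e)^{1/2}.
$$
The claim follows from the law of large numbers.

\vip
{\it Step 4.} By Skorokhod's representation, we may assume that the convergences of Steps~2 and~3 are almost sure along a given sequence $\e\to0$.
Then $R^\e\to R$ for the $\MS$-topology, which is weaker than $\JS$. This means that the completed graphs of $R^\e$ and $R$ have continuous nondecreasing
parametrizations $\Gamma_\e$ and $\Gamma$ such that $\Gamma_\e\to\Gamma$ locally uniformly, see~\cite[Chapter~12]{Whi}.
The completed graph of $R^\e$ is the polygonal line with vertices $(0,Y_0),(\e,Y_0),(\e,Y_1),(2\e,Y_1),\dots$.
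Let $\pi_\e$ be the map, affine on each edge, that sends $(0,Y_0)$ to $(0,x)$, and every other vertex $(n\e,Y_n)$ or $((n+1)\e,Y_n)$ to $(T_{n+1},Y_n)$.
It is a continuous order-preserving map onto the graph of $X^\e$. It moves each point with time coordinate at most $t$ by at most
$$
|Y_0-x|+\e+\max_{n\le1+t/\e}|T_n-n\e|\longrightarrow0.
$$
Thus $\pi_\e\circ\Gamma_\e$ parametrizes the graph of $X^\e$ and converges locally uniformly to $\Gamma$. Hence $X^\e\to R$ for the $\MS$-topology.
\end{proof}

\end{document}
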